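\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{\sc Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\uR}{\underline{\mathrm{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat{X}}
\newcommand{\sspan}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}

\title{The curves on which border rank is multiplicative}
\author{Claude}
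\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69; 14N07, 14H50}
\keywords{rank, border rank, tensor product, secant variety, trisecant line}

\begin{document}

\begin{abstract}
Border rank with respect to a projective variety is submultiplicative under tensor product. Ballico, Bernardi, Gesmundo, Oneto and Ventura found points of strict submultiplicativity for every curve in an even-dimensional projective space other than the rational normal curve. We settle the question for all integral curves, in every dimension and with arbitrary singularities. Border rank is multiplicative exactly for rational normal curves and for linearly normal curves of arithmetic genus one and even degree. For every other curve it already drops on a tensor square, except for space curves of degree $d\geq 5$ with a point of multiplicity $d-2$, where it first drops on a cube.
\end{abstract}

\maketitle

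\section{Introduction}

Let $V$ be a complex vector space of dimension $N+1$ and write $\bbP^N=\bbP V$. A \emph{variety} is an integral closed subscheme $X\subseteq \bbP^N$ which lies in no hyperplane, and $\hX\subseteq V$ is its affine cone. A \emph{curve} is a variety of dimension one; it may be singular. We use the same letter for a point and for a vector representing it.

The \textbf{rank} $\rmR_X(p)$ is the least number of vectors of $\hX$ with sum $p$. The closure of the set of points of rank at most $r$ is the \textbf{secant variety} $\sigma_r(X)$, and the \textbf{border rank} $\uR_X(p)$ is the least $r$ with $p\in\sigma_r(X)$. Products of varieties are embedded by the Segre map. Multiplying decompositions gives
\begin{equation}\label{eq:sub}
\uR_{X\times X}(p\otimes q)\leq \uR_X(p)\,\uR_X(q),
\end{equation}
and likewise for rank. From now on we omit the subscripts.

That these inequalities can be strict was discovered by Christandl, Jensen and Zuiddam \cite{CJZ} for rank, and by Christandl, Gesmundo and Jensen \cite{CGJ} for border rank. The examples of \cite{CGJ} come from \emph{multidrop lines}: lines through a point of $X$ which contain two further points of $\sigma_r(X)$ without lying in $\sigma_r(X)$. Ballico, Bernardi, Gesmundo, Oneto and Ventura \cite[Theorem 3.7]{BBGOV} proved that every curve in $\bbP^{2k}$ other than the rational normal curve has such a line, and hence a point with $\uR(p\otimes p)<\uR(p)^2$. (Their Conjecture 1.1, which concerns rank and plays no role here, has since been disproved by Colbrook and Stepaniants \cite{CS}.)

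The proof in \cite{BBGOV} uses the fact that $\sigma_k(X)\subset\bbP^{2k}$ is a hypersurface. No secant variety of a curve in an odd-dimensional space is a hypersurface. In that case the examples of \cite{BBGOV} are curves with trisecant lines and certain special projections. This leaves the following question.

\begin{problem}
Find all curves for which border rank is multiplicative. For the other curves, find the first tensor power at which multiplicativity fails.
\end{problem}

We give a complete answer. Two new families appear in odd dimension.

\begin{theorem}\label{thm:main}
Let $X\subseteq\bbP^N$ be a curve of degree $d$.
\begin{enumerate}[\rm (i)]
\item Suppose that $X$ is a rational normal curve, or that $N$ is odd, $d=N+1$ and $X$ has arithmetic genus one. Then $\uR(p_1\otimes\cdots\otimes p_n)=\uR(p_1)\cdots\uR(p_n)$ for all $n$ and all $p_1,\dots,p_n$.
\item Suppose that $N=3$, $d\geq5$ and $X$ has a point of multiplicity $d-2$. Then $\uR(p\otimes q)=\uR(p)\uR(q)$ for all $p,q$, but there is a point $p$ with $\uR(p)=2$ and $\uR(p^{\otimes3})\leq 7$.
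\item In every other case there is a point $p$ with $\uR(p\otimes p)<\uR(p)^2$.
\end{enumerate}
\end{theorem}

Thus, for curves, multiplicativity on cubes implies multiplicativity on all products. Multiplicativity on squares does not: the curves $(1:t^{d-2}:t^{d-1}:t^d)$ with $d\geq 5$ fall under (ii).

\medskip
\noindent{\bf Contributions and structure of the paper.}
\begin{itemize}
\item In Section \ref{sec:relations}, we iterate the multidrop identity of \cite{CJZ,CGJ}. If squares are multiplicative, a linear relation among points of $X$ forces their whole span into a small secant variety; see Lemma \ref{lem:span}. This holds in every dimension and requires no hypersurface.
\item In Section \ref{sec:chords}, we deduce that a curve with multiplicative squares lacks certain multisecant spaces, and we determine the curves which lack them; see Theorem \ref{thm:geometry}.
\item In Section \ref{sec:singular}, we treat the singular curves which remain. The upper bounds come from approximations concentrated at the singular point. The lower bound in (ii) comes from trisecant schemes which cannot be smoothed in the curve.
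\item In Section \ref{sec:end}, we prove (i), complete the classification, and derive its analogue for rank; see Corollary \ref{cor:rank}.
\end{itemize}

\section{Linear relations and strict submultiplicativity}\label{sec:relations}

In this section $X$ is any variety and $\rho$ denotes either rank or border rank. We say that $\rho$ is \emph{multiplicative on squares} if $\rho(p\otimes p)=\rho(p)^2$ for all $p\in V$. The first lemma restates the argument of \cite[Lemma 4.1]{CGJ}.

\begin{lemma}\label{lem:line}
Suppose that $\rho$ is multiplicative on squares. Let $q\in V$ and $z\in\hX$. If $\rho(q)\leq r$ and $\rho(q+z)\leq r$, then $\rho(q+nz)\leq r$ for all $n\in\bbZ$.
\end{lemma}
\begin{proof}
The identity
\[
(q+2z)^{\otimes2}=q\otimes q+2z\otimes(q+z)+2(q+z)\otimes z
\]
gives $\rho(q+2z)^2\leq r^2+2r$, so $\rho(q+2z)\leq r$. Iterate, using both $z$ and $-z$.
\end{proof}

Applying this in several directions gives our main tool.

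\begin{lemma}\label{lem:span}
Suppose that $\rho$ is multiplicative on squares. If $x_1,\dots,x_j\in\hX$ satisfy $\rho(x_1+\dots+x_j)\leq s$, then
\[
\sspan{x_1,\dots,x_j}\subseteq\sigma_r(X),\qquad r=\lfloor (j+s)/2\rfloor .
\]
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,j\}$ we have $\rho(\sum_{i\in I}x_i)\leq\min\{|I|,\,s+j-|I|\}\leq r$. So $\rho(\sum n_ix_i)\leq r$ for $n\in\{0,1\}^j$. Lemma \ref{lem:line}, applied to one coordinate at a time, extends this to all $n\in\bbZ^j$. Finally, $\bbZ^j$ is Zariski dense in $\bbC^j$.
\end{proof}

We use the lemma together with the following standard fact \cite{Adl}:
\begin{equation}\label{eq:growth}
\text{if $\sigma_j(X)\subseteq\sigma_r(X)$ for some $j>r$, then $\sigma_r(X)=\bbP^N$.}
\end{equation}
Before turning to curves, we record what the same idea gives in the hypersurface case, for varieties of any dimension. Only secant hypersurfaces of minimal degree, in the sense of \cite{CR}, can occur.

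\begin{proposition}\label{prop:hyp}
If $\sigma_r(X)$ is a hypersurface and border rank is multiplicative on squares, then $\deg\sigma_r(X)=r+1$.
\end{proposition}
\begin{proof}
Let $F$ be the irreducible equation of $\sigma_r(X)$ and let $0\neq z\in\hX$. Since $F$ is irreducible, the polynomial $t\mapsto F(q+tz)$ is nonzero and has no multiple root for general $q$. By Lemma \ref{lem:line} it has at most one root. So its degree is at most one for general $q$, and hence for all $q$. It follows that $F(t_0z_0+\dots+t_rz_r)$ has degree at most one in each $t_i$, for any $z_0,\dots,z_r\in\hX$. This polynomial is divisible by $t_0\cdots t_r$, and it is nonzero for general $z_i$ because $\sigma_{r+1}(X)=\bbP^N$.
\end{proof}

\section{Curves without multisecant spaces}\label{sec:chords}

From now on $X\subseteq\bbP^N$ is a curve of degree $d$, and
\[
e=d-N+1 .
\]
We have $e\geq1$, with equality exactly for rational normal curves. We use three classical facts, valid for singular curves in characteristic zero; see \cite{Adl} and \cite[Chapters I and III]{ACGH}.
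\begin{enumerate}[(F1)]
\item $\dim\sigma_r(X)=\min\{2r-1,N\}$.
\item The hyperplane spanned by $N$ general points of $X$ meets $X$ in $d$ distinct points, any $N$ of which are independent. In particular, the span of fewer than $N$ general points meets $X$, as a scheme, only in those points.
\item If the points $x_i\in X$ are general and $\sum m_i\leq N+1$, the divisor $\sum m_ix_i$ is linearly independent.
\end{enumerate}

Lemma \ref{lem:span} gives a short proof of the even-dimensional case, which for border rank is due to \cite{BBGOV}.

\begin{proposition}\label{prop:even}
If $N$ is even and rank or border rank is multiplicative on squares, then $X$ is a rational normal curve.
\end{proposition}
\begin{proof}
Otherwise $d>N$. By (F2), any $N$ general points of $X$ can be scaled so that their sum lies in $\hX$. Lemma \ref{lem:span} gives $\sigma_N(X)\subseteq\sigma_{N/2}(X)$, contradicting \eqref{eq:growth} and (F1).
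\end{proof}

\subsection{Chords meeting a general secant space}
Let $N\geq3$. A \emph{chord} is either the line through two distinct points of $X$ or the tangent line at a smooth point. These one or two points form its \emph{support}.

\begin{definition}
The curve $X$ satisfies \textbf{condition $(\ast)$} if, for general $x_1,\dots,x_{N-2}\in X$, the space $\sspan{x_1,\dots,x_{N-2}}$ meets no chord whose support is disjoint from $\{x_1,\dots,x_{N-2}\}$.
\end{definition}

The $j$-tuples whose span meets a chord supported away from them form a constructible set. So either a general $j$-tuple has this property, or a general $j$-tuple does not.

\begin{proposition}\label{prop:star}
If border rank is multiplicative on squares, then $X$ satisfies $(\ast)$.
\end{proposition}
\begin{proof}
Suppose not. Let $j\leq N-2$ be minimal such that the span of $j$ general points $x_1,\dots,x_j$ meets a chord $\ell$ supported away from them. By minimality, we can scale the $x_i$ so that $x_1+\dots+x_j\in\ell\subseteq\sigma_2(X)$.

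\emph{Case $j\geq3$.} Lemma \ref{lem:span} gives $\sigma_j(X)\subseteq\sigma_r(X)$ with $r=\lfloor j/2\rfloor+1<j$. Since $2r-1\leq j+1<N$, this contradicts \eqref{eq:growth} and (F1).

\emph{Case $j=2$.} Here $N\geq4$. Let $u$ be a point of the support of $\ell$. By (F2), $\Pi=\sspan{u,x_1,x_2}$ is a plane. For all $\alpha,\beta\in\bbC$, both $\alpha u+\beta x_2$ and $\alpha u+\beta x_2+\beta x_1$ have border rank at most $2$. By Lemma \ref{lem:line}, $\Pi\subseteq\sigma_2(X)$. Now fix a general $x_1$ and vary $x_2$. A plane contains only finitely many points of $X$, so we obtain infinitely many planes through $x_1$ in the irreducible threefold $\sigma_2(X)$. Their union is Zariski dense in it, so $\sigma_2(X)$ is a cone with vertex $x_1$. As $x_1$ is general, $\sigma_3(X)=\sigma_2(X)$, contradicting (F1).

\emph{Case $j=1$.} The line $\ell$ contains a subscheme of $X$ of length $3$ which is a limit of triples of points of $X$. Its image under $x\mapsto x\otimes x$ spans the plane of the conic $\{p\otimes p: p\in\ell\}$. So every $p\in\ell\setminus X$ has $\uR(p)=2$ and $\uR(p\otimes p)\leq3$, as in \cite[Proposition 2.3]{BBGOV}. This is again a contradiction.
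\end{proof}

\subsection{The curves satisfying $(\ast)$}
It is classical that the only smooth space curves with finitely many trisecant lines are the twisted cubic and the elliptic quartic; see \cite[Section 2.1]{BBGOV}. Once singularities are allowed, there are exceptions of every degree.

\begin{theorem}\label{thm:geometry}
Let $N\geq3$ and suppose that $X$ satisfies $(\ast)$. Then either $X$ is a smooth elliptic curve of degree $N+1$, or $X$ has a point of multiplicity $e=d-N+1$.
\end{theorem}

The proof counts the zeros and poles of a rational function on a pencil of hyperplanes. The only input about singularities is the following theorem of Brian\c con, Galligo and Granger \cite[Th\'eor\`eme IV.1]{BGG}, see also \cite{GSS}: for $w\in X$, the limits of lines $\sspan{u,v}$, where $u\neq v$ are points of $X$ tending to $w$, lie in a finite union of planes.

\begin{proof}
By (F2), projection from $N-2$ general points $x_1,\dots,x_{N-2}$ extends to a morphism $\pi:X\to\bbP^2$ with $\deg\pi^*\calO(1)=e+1$.

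\medskip
\noindent{\bf Claim 1.} \emph{The map $\pi$ is injective, and it is an immersion at every smooth point of $X$.}

\smallskip
On $X\setminus\{x_1,\dots,x_{N-2}\}$ this is condition $(\ast)$. By (F3), $\pi$ is an immersion at the $x_i$ and separates them. It remains to exclude $\pi(x_1)=\pi(u)$ with $u\notin\{x_1,\dots,x_{N-2}\}$. Suppose this happens for general tuples. Fix general $x_2,\dots,x_{N-2}$, project from them to $\bbP^3$, and vary $x_1$. The image of $u$ lies on the image of the tangent line $T_{x_1}X$. In characteristic zero, a point of $\bbP^3$ lies on only finitely many tangent lines of a space curve, so infinitely many points $u$ occur. But $\sspan{u,x_2,\dots,x_{N-2}}$ meets the chord $T_{x_1}X$, contradicting $(\ast)$. This proves the claim.

\medskip
In particular, if $X$ is smooth, then it is isomorphic to a plane curve of degree $e+1$ and has genus $\binom e2$.

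Now take $N-1$ general points $x_1,\dots,x_{N-1}$. Let $\eta_0,\eta_1$ be linear forms defining their span. For $l=1,2$, let $\xi_l$ be a linear form vanishing at all these points except $x_l$. Put
\[
s=\eta_1/\eta_0,\qquad a=\xi_1/\eta_0,\qquad b=\xi_2/\eta_0 .
\]
Claim 1 applies to both $\pi_1=(1:s:a)$ and $\pi_2=(1:s:b)$. The morphism $s:X\to\bbP^1$ has degree $e$. We choose $\eta_0$ so that $s^{-1}(\infty)$ consists of $e$ smooth points different from the $x_i$. Outside this fibre, $a$ is regular except for a simple pole at $x_1$, and $b$ is regular except for a simple pole at $x_2$. The map $s$ has the following properties.
\begin{itemize}
\item By (F3), it is unramified at $x_1$ and $x_2$, and $s(x_1)\neq s(x_2)$.
\item Its ramification index at a smooth point is at most $2$. Indeed, $s$ is the projection of the plane curve $\pi_1(X)$ from its general point $\pi_1(x_1)$, which lies on no flex tangent.
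\item On each branch at a singular point, its ramification index is the multiplicity of the branch. Indeed, the span of $N-1$ general points of $X$ misses the tangent line of the branch.
\end{itemize}
In particular all multiplicities are at most $e$. The theorem follows for $e\leq2$: for $e=1$ any point has multiplicity $e$, and for $e=2$ the curve either has a double point or is smooth of genus one. So assume that $e\geq3$ and that all multiplicities are smaller than $e$. We derive a contradiction.

Fix $t\in\bbP^1$. The points of the nearby fibres of $s$ are given by $e$ Puiseux series $P_1,\dots,P_e$, which we call \emph{sheets}. Each sheet is centred at a point of $s^{-1}(t)$. Let $\val$ be the valuation for which a local parameter at $t$ has value $1$, and put $a_i=a(P_i)$, $b_i=b(P_i)$. For $I=\{i,j,k\}$ define, up to sign,
\[
\Delta_I=\det\begin{pmatrix}1&a_i&b_i\\1&a_j&b_j\\1&a_k&b_k\end{pmatrix},\qquad
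F_I=\frac{\Delta_I^3}{\prod_{\{l,m\}\subset I}(a_l-a_m)(b_l-b_m)} .
\]
The denominator is nonzero by Claim 1. The numerator is nonzero by (F2), applied to $P_i,P_j,P_k$ and $x_3,\dots,x_{N-1}$. The product $\prod_IF_I^2$ is symmetric in the sheets, so it is a nonzero rational function on $\bbP^1$. Hence
\begin{equation}\label{eq:degree}
\sum_{t\in\bbP^1}\sum_I\val F_I=0 .
\end{equation}
The function $F_I$ is unchanged when $a,b$ are replaced by $a/s,b/s$. So at $t=\infty$ Claim 1 gives $\val F_I\geq0$. From now on $t\neq\infty$.

\medskip
\noindent{\bf Claim 2.} \emph{Let $P_i\neq P_j$ be sheets, neither of which is centred at $x_1$ or $x_2$. Then $\val(a_i-a_j)=\val(b_i-b_j)$. This common value $c_{ij}$ is $0$ if the centres differ, $1/2$ if they are the same smooth point, and at least $1$ if they are the same singular point.}

\smallskip
If the centres differ, use the injectivity of $\pi_1$ and $\pi_2$. If both are the same smooth point, then $s$ has index $2$ there. By Claim 1 both $a$ and $b$ are local coordinates at that point, which gives the value $1/2$. Suppose both centres are the singular point $w$, and work in the chart $\eta_0=1$. The third property of $s$ gives $\val(P_i-w)\geq1$ and $\val(P_j-w)\geq 1$, so $\val(P_i-P_j)\geq1$. Let $\theta\in V$ be the leading coefficient of $P_i-P_j$. Then $\eta_0(\theta)=\eta_1(\theta)=0$, and $\sspan{w,\theta}$ is the limit of the lines $\sspan{P_i,P_j}$. So $\theta$ lies in one of finitely many planes which depend only on $X$. The span of $N-2$ general points of $X$ misses these planes. Thus $\theta$ is not in the centre of $\pi_1$ or of $\pi_2$, that is, $\xi_1(\theta)\neq0$ and $\xi_2(\theta)\neq0$. Both valuations therefore equal $\val(P_i-P_j)$, which proves the claim.

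\medskip
Put $c_{ij}=0$ if $P_i$ or $P_j$ is centred at $x_1$ or $x_2$. For a triple $I$, let $M$ and $m$ be the largest and the smallest of its three numbers $c_{ij}$, and put $\delta_I=M-m\geq0$.

Suppose no sheet of $I$ is centred at $x_1$ or $x_2$. By the ultrametric inequality we may assume $c_{jk}=M$ and $c_{ij}=c_{ik}=m$. From
\begin{equation}\label{eq:det}
\pm\Delta_I=(a_i-a_j)(b_k-b_j)-(a_k-a_j)(b_i-b_j)
\end{equation}
we get $\val F_I\geq3(M+m)-2(M+2m)=\delta_I$.

Suppose instead that $P_i$ is centred at $x_1$. Then $P_j$ and $P_k$ are centred at neither $x_1$ nor $x_2$, and $\delta_I=c_{jk}$. The differences $a_i-a_j$ and $a_i-a_k$ have value $-1$, while $b_i-b_j$ and $b_i-b_k$ have value $0$. By \eqref{eq:det},
\[
\val F_I=3(c_{jk}-1)-(2c_{jk}-2)=\delta_I-1 .
\]
The same holds for $x_2$. There are $2\binom{e-1}2$ pairs $(t,I)$ of this second kind, so \eqref{eq:degree} gives
\begin{equation}\label{eq:upper}
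\sum_{t\neq\infty}\sum_I\delta_I\leq(e-1)(e-2).
\end{equation}

To bound this sum from below, consider for each $y\in X$ the triples with exactly two sheets centred at $y$. A smooth ramification point contributes $(e-2)/2$. A singular point of multiplicity $\mu$, where $2\leq\mu\leq e-1$, contributes at least
\[
\binom\mu2(e-\mu)\geq\frac{(\mu-1)(e-1)}2>\frac{(\mu-1)(e-2)}2 ,
\]
and its branches contribute at most $\mu-1$ to the ramification divisor of $s$ on the normalization. This divisor has degree $2e-2+2g$, where $g$ is the geometric genus. Hence the left side of \eqref{eq:upper} is at least $(e-2)(e-1+g)$, and it is strictly larger if $X$ is singular. So $X$ is smooth and $g=0$. This contradicts $g=\binom e2$.
\end{proof}

\section{Curves with a point of maximal multiplicity}\label{sec:singular}

In this section $N=2k+1\geq3$, and $X$ has a point $w$ of multiplicity $e=d-N+1\geq3$. Projection from $w$ is given by a linear series of degree $d-e=N-1$ and dimension $N-1$. So it identifies the normalization of $X$ with a rational normal curve in $\bbP^{N-1}$.

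Choose a complement $U$ of $\bbC w$ in $V$, and a coordinate $t$ on the normalization such that $\infty$ does not lie over $w$. In a suitable basis of $U$, the curve is parametrized by
\[
f(t)\,w+h(t)\,\nu(t),\qquad \nu(t)=(1,t,\dots,t^{2k})\in U,
\]
where $f$ and $h$ are coprime polynomials and $\deg h=e$. Put
\[
\varphi=h/f,\qquad y(t)=\varphi(t)\nu(t),
\]
so that $w+y(t)\in\hX$ whenever $f(t)\neq0$. For an effective divisor $D$ on $\bbP^1$, let $\sspan D\subseteq U$ be its span on the curve $\nu$. Every effective divisor of degree at most $N$ on this curve is linearly independent.

\subsection{Approximations at the singular point}
Throughout, $\eps$ is a positive real number tending to $0$.

\begin{lemma}\label{lem:local}
Let $u$ be a root of $h$ of multiplicity $\mu$, let $1\leq j\leq N$, and let $v\in\sspan{ju}\setminus\sspan{(j-1)u}$. Let $\gamma_1,\dots,\gamma_j$ be nonzero numbers and $\tau_1,\dots,\tau_j$ distinct nonzero numbers such that
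\begin{equation}\label{eq:moments}
\textstyle\sum_i\gamma_i\tau_i^{\mu+l}=0\qquad\text{for } 0\leq l\leq j-2 .
\end{equation}
Then there are a constant $\kappa\neq0$ and points $t_i=u+\delta(\tau_i+o(1))$, where $\delta=\kappa\,\eps^{1/(\mu+j-1)}$, such that
\[
\textstyle\eps^{-1}\sum_i\gamma_i\,y(t_i)\longrightarrow v .
\]
In particular, $y(t_i)=O(\eps^{\mu/(\mu+j-1)})$.
\end{lemma}
\begin{proof}
We may assume $u=0$. Write $\varphi(t)=ct^\mu(1+O(t))$ and $v=(v_0,\dots,v_{j-1},0,\dots,0)$, where $c\neq0$ and $v_{j-1}\neq0$. By Vandermonde, $S=\sum\gamma_i\tau_i^{\mu+j-1}$ is nonzero. Choose $\kappa$ so that $\eps=cS\delta^{\mu+j-1}/v_{j-1}$, and put $t_i=\delta\theta_i$. The $l$-th coordinate of $\eps^{-1}\sum\gamma_iy(t_i)$ is
\[
\frac{v_{j-1}}S\,\delta^{\,l-j+1}G_l(\theta,\delta),\qquad G_l(\theta,\delta)=\sum_i\gamma_i\theta_i^l\,\frac{\varphi(\delta\theta_i)}{c\,\delta^\mu}.
\]
The function $G_l$ is holomorphic near $(\tau,0)$, with $G_l(\theta,0)=\sum\gamma_i\theta_i^{\mu+l}$. Consider the system
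\[
G_l(\theta,\delta)=S\,\delta^{\,j-1-l}\,v_l/v_{j-1}\qquad(0\leq l\leq j-1).
\]
It has the solution $(\tau,0)$, where the Jacobian $\big((\mu+l)\gamma_i\tau_i^{\mu+l-1}\big)_{l,i}$ is invertible. The implicit function theorem gives a solution $\theta(\delta)\to\tau$. For this solution the coordinates with $l<j$ equal $v_l$, and the others are $O(\delta)$.
\end{proof}

\begin{example}\label{ex:weights}
Condition \eqref{eq:moments} can be met in each of the following cases.
\begin{enumerate}[(a)]
\item $j=1$ and $\gamma_1\neq 0$ is arbitrary.
\item $j=2$ and $\gamma_1=\gamma_2\neq 0$ is arbitrary: take $\tau_1=1$ and $\tau_2^\mu=-1$.
\item $2\leq j\leq\mu$, the $\tau_i$ are distinct $\mu$-th roots of unity, and $\gamma_i=\prod_{l\neq i}(\tau_i-\tau_l)^{-1}$. Here $\sum\gamma_i=0$.
\item $j=4$, $\mu=3$, $\tau=(1,-1,\sqrt{-1},-\sqrt{-1})$ and $\gamma=(1,1,-1,-1)$.
\end{enumerate}
\end{example}

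\begin{proposition}\label{prop:cluster}
Let $k\geq2$. There is an effective divisor $D$ of degree $4$, supported on the roots of $h$, such that
\[
\uR(\lambda\,w\otimes w+v\otimes w+w\otimes v)\leq4\qquad\text{for all $v\in\sspan D$ and $\lambda\in\bbC$.}
\]
\end{proposition}
\begin{proof}
Secant varieties are closed, so it suffices to treat general $v\in\sspan D$. We find numbers $\gamma_1,\dots,\gamma_4$ with sum zero, and vectors $y_i=y(t_i)$ and $y_i'=y(t_i')$ tending to $0$, such that
\begin{equation}\label{eq:three}
\textstyle\eps^{-1}\sum\gamma_iy_i\to v,\qquad \eps^{-1}\sum\gamma_iy'_i\to v,\qquad\eps^{-1}\sum\gamma_i\,y_i\otimes y'_i\to0 .
\end{equation}
The required tensor is then the limit of $\sum_i(\gamma_i/\eps+\lambda/4)\,(w+y_i)\otimes(w+y_i')$.

\emph{Case 1: $h$ has a root $u$ of multiplicity $\mu\geq4$.} Take $D=4u$, apply Lemma \ref{lem:local} with Example \ref{ex:weights}(c), and put $y_i'=y_i$. The last limit in \eqref{eq:three} holds because $2\mu/(\mu+3)>1$.

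\emph{Case 2: $h$ has a root $u$ of multiplicity $3$.} Take $D=4u$, apply Lemma \ref{lem:local} with Example \ref{ex:weights}(d), and put $(y_1',y_2',y_3',y_4')=(y_1,y_2,y_4,y_3)$. The second limit holds because $\gamma_3=\gamma_4$. We have $y_i=c\delta^3(\tau_i^3\nu(u)+o(1))$, and $\eps$ is a constant multiple of $\delta^6$. So the last limit is a multiple of
\[
\tau_1^6+\tau_2^6-2\tau_3^3\tau_4^3=0 .
\]

\emph{Case 3: all roots have multiplicity at most $2$.} Let $u$ be a root of least multiplicity. Since $e\geq3$, the other roots have total multiplicity at least $2$. Choose an effective divisor $D'$ of degree $2$ contained in the zero divisor of $h$ and supported away from $u$. Put $D=2u+D'$ and write $v=v'+v''$ with $v'\in\sspan{2u}$ and $v''\in\sspan{D'}$. Take $\gamma=(1,1,-1,-1)$ and use Lemma \ref{lem:local} with Example \ref{ex:weights}(a),(b). In the first factor, obtain $v'$ from $y_1,y_2$ and $v''$ from $y_3,y_4$. In the second, obtain $v''$ from $y_1',y_2'$ and $v'$ from $y_3',y_4'$. The vectors used for $v'$ are $O(\eps^{1/2})$, and those used for $v''$ are $O(\eps^{2/3})$. Hence $y_i\otimes y_i'=O(\eps^{7/6})$ for every $i$.
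\end{proof}

\subsection{The case $N\geq5$}

\begin{proposition}\label{prop:high}
If $k\geq2$, there is a point $p$ with $\uR(p)=k+1$ and $\uR(p\otimes p)\leq k^2+2k$.
\end{proposition}
\begin{proof}
For $h(t)\neq0$ put $x(t)=\nu(t)+(f(t)/h(t))\,w\in\hX$. Let $D$ be as in Proposition \ref{prop:cluster}, and choose distinct numbers $t_1,\dots,t_{2k-2}$ which are not roots of $h$. The divisor $D+t_1+\dots+t_{2k-2}$ has degree $N+1$. So it is dependent in $U$, and it becomes independent when any $t_i$ is removed. Hence there are $v\in\sspan D$, $\lambda\in\bbC$ and nonzero numbers $c_i$ such that
\[
q=v+\lambda w+q',\qquad\text{where}\quad q=\sum_{i=1}^kc_ix(t_i),\quad q'=\sum_{i=k+1}^{2k-2}c_ix(t_i).
\]
For $p=q+w$ we have
\[
p\otimes p=q\otimes q+(q'\otimes w+w\otimes q')+\big((1+2\lambda)\,w\otimes w+v\otimes w+w\otimes v\big).
\]
So $\uR(p\otimes p)\leq k^2+2(k-2)+4=k^2+2k$.

Clearly $\uR(p)\leq k+1$. Suppose $\uR(p)\leq k$. Then $p=\lim_n\sum_{i=1}^kc_{i,n}x(t_{i,n})$, where $t_{1,n},\dots,t_{k,n}$ are distinct. We may assume that the divisors $\sum_it_{i,n}$ converge to a divisor $B$ of degree $k$ on $\bbP^1$. Since $B$ is independent, their spans converge to $\sspan B$. Reducing modulo $w$ gives $\sum_{i\leq k}c_i\nu(t_i)\in\sspan B$. The union of $B$ and $t_1+\dots+t_k$ has degree at most $2k$, so it is independent. As all $c_i$ are nonzero, $B=t_1+\dots+t_k$. After reordering, $t_{i,n}\to t_i$, and then $c_{i,n}\to c_i$. Thus $p=q$, which is false.
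\end{proof}

\subsection{Space curves}
Now let $k=1$, so that $e=d-2$. Every point outside $X$ has border rank $2$ by (F1). The curve lies on the quadric cone $Q$ with vertex $w$ over the conic $\nu$.

\begin{proposition}\label{prop:cube}
There is a point $p\notin X$ with $\uR(p^{\otimes3})\leq7$.
\end{proposition}
\begin{proof}
Write $W(v)=v\otimes w\otimes w+w\otimes v\otimes w+w\otimes w\otimes v$. We first show that $\uR(\lambda w^{\otimes3}+W(v))\leq3$ for all $\lambda\in\bbC$ and $v\in U$. We may assume that $v$ is general. Let $D$ be an effective divisor of degree $3$ contained in the zero divisor of $h$; then $\sspan D=U$. If $D=3u$, take $\gamma$ as in Example \ref{ex:weights}(c). Otherwise take $\gamma=(1,1,-2)$, assigning the first two entries to the double point of $D$ if there is one. In all cases $\sum\gamma_i=0$, and Lemma \ref{lem:local} applies at each point of $D$ with $j\leq\mu$. It gives $y_1,y_2,y_3=o(\eps^{1/2})$ with $\eps^{-1}\sum\gamma_iy_i\to v$. Hence
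\[
\textstyle\sum_i(\gamma_i/\eps+\lambda/3)\,(w+y_i)^{\otimes3}\longrightarrow\lambda w^{\otimes3}+W(v).
\]

Now take $x=w+v\in\hX$ with $0\neq v\in U$, and let $p=w+x$. Projection from $w$ is injective on $X\setminus\{w\}$, so $p\notin X$. Expand $p^{\otimes3}$ into eight products of $w$ and $x$. The four products with at most one factor $x$ add up to $4w^{\otimes3}+W(v)$. So $\uR(p^{\otimes3})\leq3+4$.
\end{proof}

The first half of the next proof is a scheme-theoretic version of the description of products of rank-two points in \cite[Theorem 2.6]{BBGOV}.

\begin{proposition}\label{prop:square}
For all $p,q\in\bbP^3$ we have $\uR(p\otimes q)=\uR(p)\uR(q)$.
\end{proposition}
\begin{proof}
Contracting one factor with a linear form shows $\uR(p\otimes q)\geq\max\{\uR(p),\uR(q)\}$. This settles the case in which $p$ or $q$ lies on $X$. Let $p,q\notin X$ and suppose that $p\otimes q\in\sigma_3(X\times X)$. Then $p\otimes q$ is a limit of points of planes $\sspan{Z_n}$, where $Z_n\subset X\times X$ is a triple whose projection to each factor consists of three distinct points other than $w$. We may assume that $Z_n$ converges in the Hilbert scheme to a subscheme $Z\subset X\times X$ of length $3$.

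\medskip
\noindent{\bf Claim.} \emph{One of the two projections embeds $Z$ in a line $\ell\subset\bbP^3$.}

\smallskip
If $Z$ spans a line, this line lies in $\bbP^3\times\bbP^3$, which is cut out by quadrics. It is then a line in a fibre of one projection, and the claim holds. Otherwise $\sspan{Z_n}\to\sspan Z$, so $p\otimes q\in\sspan Z$. Since $p,q\notin X$, there are linear forms $\alpha_0,\beta_0$ with $\alpha_0(p)=\beta_0(q)=0$ such that $\alpha_0\otimes\beta_0$ vanishes nowhere on $Z$. Let $E_1,E_2\subseteq\calO(Z)$ be the spaces of functions $\alpha/\alpha_0$ and $\beta/\beta_0$, for $\alpha,\beta\in V^*$, pulled back from the first and the second factor respectively. Both contain $1$. The condition $p\otimes q\in\sspan Z$ gives a linear functional $\lambda$ on $\calO(Z)$ with
\[
\lambda\big((\alpha/\alpha_0)(\beta/\beta_0)\big)=\alpha(p)\beta(q).
\]
So $\lambda$ vanishes on $E_1$ and on $E_2$, but not on $E_1E_2$. Thus neither $E_i$ consists of constants, and $E_1=E_2=\ker\lambda=\sspan{1,\psi}$ for some $\psi$ with $\lambda(\psi^2)\neq0$. Hence $1,\psi,\psi^2$ is a basis of $\calO(Z)$, which proves the claim.

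\medskip
Say the first projection embeds $Z$ in $\ell$. Then $\ell$ meets $Q$ in a scheme of length at least $3$, so it is a ruling of $Q$. The first projection of $Z_n$ lifts to a divisor $D_n$ on the normalization $\bbP^1$, and we may assume that $D_n$ converges to a divisor $D$ of degree $3$. Choose $U$ and $t$ so that $\bbP U$ misses the image of $D$, so that $\infty\notin D$, and so that $\ell=\sspan{w,\nu(0)}$. Then $\varphi$ is regular near $D$. In the affine chart $w+U$ the curve and the line are given by
\[
(z_0,z_1,z_2)=(\varphi,\,t\varphi,\,t^2\varphi),\qquad \ell=\{z_1=z_2=0\}.
\]
The functions $1,z_0,z_0^2$ form a basis of $\calO(Z)$, and $z_1=z_2=0$ on $Z$. So for large $n$ and $l=1,2$ we have $z_l=a_{l,n}+b_{l,n}z_0+c_{l,n}z_0^2$ on $Z_n$, with all coefficients tending to $0$. Dividing by $\varphi$, which has no zero on $D_n$, gives
\[
t^l-b_{l,n}-c_{l,n}\varphi=a_{l,n}/\varphi\qquad\text{on $D_n$, for $l=1,2$.}
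\]
The two left sides are therefore linearly dependent in $\calO(D_n)$. In the limit, $t$ and $t^2$ are linearly dependent in $\calO(D)$. This is impossible, since $\deg D=3$.
\end{proof}

\section{The classification}\label{sec:end}

\subsection{The multiplicative curves}
A \emph{rank-one flattening} for $X$ is a linear map $\Phi$ from $V$ to a space of matrices such that $\Phi(x)$ has rank at most one for all $x\in\hX$. It gives the bound $\uR(p)\geq\operatorname{rank}\Phi(p)$. Such bounds multiply \cite{CJZ}, because a Kronecker product of $n$ rank-one flattenings for $X$ is a rank-one flattening for $X^{\times n}$.

For smooth elliptic curves, the next statement is a form of the known determinantal description of their secant varieties; see \cite{BH}. We give a proof which includes the singular curves.

\begin{proposition}\label{prop:flat}
Let $X$ be as in Theorem \ref{thm:main}{\rm(i)}. For every $p\in\bbP^N$ there is a rank-one flattening $\Phi$ with $\operatorname{rank}\Phi(p)=\uR(p)$.
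\end{proposition}
\begin{proof}
For rational normal curves this is Sylvester's theorem on catalecticants; see \cite[Section 4.1]{BBGOV}.

Let $X$ have arithmetic genus one. Then $X$ is isomorphic to a plane cubic and its dualizing sheaf is trivial. Put $L=\calO_X(1)$. By Riemann--Roch, $V^*=H^0(L)$. Let $r=\uR(p)$. Since $N$ is odd, (F1) gives $2r\leq N+1=\deg L$. For a line bundle $A$ of degree $r$, the pairing
\[
\Phi_A(p):H^0(A)\times H^0(L\otimes A^{-1})\to\bbC,\qquad(\alpha,\beta)\mapsto(\alpha\beta)(p),
\]
defines a rank-one flattening. We have $h^0(A)=r$. So if $\Phi_A(p)$ has rank less than $r$, some $\alpha\neq0$ lies in its left kernel, and $p$ lies in the span of the divisor of $\alpha$.

Choose $A\not\simeq A'$ of degree $r$ with $A\otimes A'\not\simeq L$. Suppose that both pairings have rank less than $r$. Then $p\in\sspan Z\cap\sspan{Z'}$ for distinct divisors $Z\in|A|$ and $Z'\in|A'|$. The line bundle $L(-Z-Z')$ is nontrivial and has nonnegative degree, so its $H^1$ vanishes. Thus $Z+Z'$ is linearly independent, and so is its subscheme $Z\cup Z'$. It follows that $p\in\sspan{Z\cap Z'}$, where $Z\cap Z'$ is independent and has length less than $r$. The Hilbert schemes of points of an integral plane curve are irreducible \cite{AIK}, so $Z\cap Z'$ is a limit of reduced subschemes of $X$. Hence $\uR(p)<r$, a contradiction.
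\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:flat} and \eqref{eq:sub}. Part (ii) is given by Propositions \ref{prop:cube} and \ref{prop:square}.

For (iii), suppose that border rank is multiplicative on squares. We show that $X$ is as in (i) or (ii). This is clear if $N=1$, and it follows from Proposition \ref{prop:even} if $N$ is even. Let $N\geq3$ be odd. By Proposition \ref{prop:star} and Theorem \ref{thm:geometry}, either $X$ is a smooth elliptic curve of degree $N+1$, or it has a point of multiplicity $e=d-N+1$. If $e=1$, then $X$ is a rational normal curve. If $e=2$, then $X$ is singular of degree $N+1$, so it has arithmetic genus one by Castelnuovo's bound. If $e\geq3$, then Proposition \ref{prop:high} forces $N=3$, and $X$ is as in (ii).
\end{proof}

\subsection{Rank}
For rank, only two exceptional curves remain. For rational normal curves the following is contained in \cite[Theorem 4.1]{BBGOV}.

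\begin{corollary}\label{cor:rank}
A curve satisfies $\rmR(p^{\otimes n})=\rmR(p)^n$ for all $p$ and $n$ if and only if it is a line or a conic. Every other smooth curve has a point $p\in\bbP^N$ with $\rmR(p\otimes p)<\rmR(p)^2$.
\end{corollary}
\begin{proof}
For a line or a conic, rank equals border rank, so multiplicativity follows from Theorem \ref{thm:main}(i).

Next let $X$ be as in Theorem \ref{thm:main}(i) with $N\geq3$, and suppose that rank is multiplicative on squares. A general vector has rank $r=\lfloor N/2\rfloor+1$. Given $p$, take a basis $z_0,\dots,z_N\in\hX$ of $V$ and scale its vectors generically. Then $p+\sum n_iz_i$ has rank $r$ for all $n\in\{1,2\}^{N+1}$, and Lemma \ref{lem:line} gives $\rmR(p)\leq r$. This is a contradiction, because points of larger rank exist.
\begin{itemize}
\item For a rational normal curve, a general point of a tangent line has rank $N$.
\item In genus one, every subscheme of length at most $N$ is independent, by duality. So a general point of a general tangent line has rank at least $N-1$, which exceeds $r$ for $N\geq5$.
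\item A quartic of arithmetic genus one has bidegree $(2,2)$ on a smooth quadric. By Riemann--Hurwitz, each ruling contains a line tangent to $X$ at a smooth point, and such a line meets $X$ nowhere else. These two lines meet at a point $p\notin X$. A line through $p$ and two points of $X$ would lie on the quadric, so $\rmR(p)\geq3$ (compare \cite{Pie}).
\end{itemize}

Finally let $X$ not be as in Theorem \ref{thm:main}(i). Then $\uR(p^{\otimes3})<\rmR(p)^3$ for some $p$. For every variety and every point $T$ one has $\lim_n\rmR(T^{\otimes n})^{1/n}\leq\uR(T)$, by \cite[Section 6]{CGJ}. Taking $T=p^{\otimes3}$ completes the proof of the first assertion.

Suppose in addition that $X$ is smooth and that rank is multiplicative on squares. By Proposition \ref{prop:even}, $N$ is odd. Kaji \cite{Kaj} proved that if a nonplanar complex curve has unramified normalization, then its general tangent line meets it only at the point of tangency. So the projection of such a curve from a general point of it again has unramified normalization. Applying this $N-2$ times shows that no tangent line violates $(\ast)$. For chords through two distinct points, the proof of Proposition \ref{prop:star} applies with rank in place of border rank. So $X$ satisfies $(\ast)$, and Theorem \ref{thm:geometry} shows that $X$ is as in Theorem \ref{thm:main}(i), a contradiction.
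\end{proof}

\begin{remark}
Theorem \ref{thm:main} decides whether points of strict submultiplicativity exist, but does not describe all of them. In particular, for odd $N$ it does not decide when a \emph{general} point has a tensor power on which border rank drops.
\end{remark}

\end{document}
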